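\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,enumerate}
\usepackage[top=2cm,bottom=2.5cm,right=2cm,left=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\N}{\mathbb N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\hp}{\hat\pi}
\newcommand{\Cp}{\operatorname{cap}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}

\title{Kinetics of condensation in the zero-range process\\ with site disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In the stationary zero-range process with weak site disorder the condensate occupies one of many favoured sites, and the fitness of this site obeys a Gamma law. We determine the dynamics behind this law. At fixed supercritical density, and throughout the phase of intermediate symmetry-breaking, the rescaled fitness of the condensation site converges to an explicit Markov jump process which is reversible for the Gamma distribution. The particle motion need not be reversible, and the initial configuration is arbitrary. As a consequence we obtain the exact asymptotics of the worst-case mixing time, and a limit profile without cutoff. For reversible dynamics we also find the order of the relaxation time under strong disorder, which leads to a kinetic phase diagram with three phases.
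\end{abstract}

\small\tableofcontents\normalsize

\section{Motivation and background}

This paper has two aims. The \emph{first} is to describe how a condensate moves when particle interactions and spatial disorder compete to decide its location. The \emph{second} is to find how long such a system needs to reach equilibrium when nothing is assumed about its initial state.
\medskip

We consider a zero-range process with $m$ particles on $n$ sites, where $m/n\to\rho$. The sites carry independent fitnesses $X_i\in(0,1]$, whose law has a tail of index $\gamma>0$ at one. A site $i$ with $k$ particles emits a particle at rate $u_k/X_i$, where $u_k\approx1+\beta/k$. Godr\`eche and Luck~\cite{GL12} predicted the stationary phase diagram, and Mailler, M\"orters and Ueltschi~\cite{MMU} proved it. If $\beta+\gamma>2$ and $\rho$ exceeds a critical value $\rho^\star$, one site holds all the excess mass. For $\gamma>1$ this is the fittest site. For $\gamma<1$ it is a random site among roughly $n^{1-\gamma}$ candidates, and its fitness $F_n$ is such that $n(1-F_n)$ is asymptotically Gamma distributed. This is called \emph{intermediate symmetry-breaking}. As the authors of~\cite{MMU} point out, their analysis leaves the kinetics of the process open.
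\medskip

Without disorder, Godr\`eche and Luck~\cite{GL05} argued that the condensate moves by passing through configurations in which two sites share the excess mass. On a \emph{fixed} set of sites the resulting limit theorem is due to Beltr\'an and Landim~\cite{BL} for reversible dynamics, and to Landim~\cite{L14} and Seo~\cite{Seo} for non-reversible dynamics. The formation of the condensate on a fixed set is studied in~\cite{BJL,BCL}. The closest result to ours is that of Armend\'ariz, Grosskinsky and Loulakis~\cite{AGL}. They work at fixed density and treat the homogeneous symmetric process on a ring, for $\beta>20$ and initial states which already contain a single condensate. In our setting there is no translation invariance, the sites trap the condensate with different strengths, and the process is not attractive. The phase of interest also includes values $\beta\le2$, for which the homogeneous system does not condense at any finite density.
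\medskip

We address the following questions.
\begin{itemize}
\item[(1)] On which time scale, and by which law, does the condensate change its site?
\item[(2)] How long does the system take to forget an arbitrary initial configuration?
\item[(3)] How does the speed of relaxation depend on the strength of the disorder?
\end{itemize}
Theorem~\ref{th:motion} answers the first question for all $\gamma<1$ and $\beta+\gamma>2$. On the complete graph and on tori of dimension at least three the time scale is $n^{\beta+\gamma}$, and in dimension two there is an extra logarithm. Up to a time change, the limit depends only on $\beta$, $\gamma$ and $\rho-\rho^\star$. Theorem~\ref{th:mixing} answers the second question in the same range. Theorem~\ref{th:relax} answers the third. It shows that the phase $\gamma>1$ splits along the line $\gamma=\beta+1$, which does not appear in the stationary phase diagram.
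\medskip

The proof has two parts. We first show that a condensate forms on a favoured site in negligible time, from any initial state. The main new tool is a rule for removing particles from an \emph{arbitrary} supercritical configuration which increases the stationary weight. It is built from the discrete Stein kernels of the single-site laws, and we combine it with weighted logarithmic Sobolev inequalities of the kind known for Cauchy measures~\cite{BoL}. We then compute the jump rates by testing a slowly evolving observable against an approximate equilibrium potential. This idea comes from the resolvent approach to metastability~\cite{LMS}, see also~\cite{KL26}. Here each condensation site has vanishing stationary probability, so all estimates have to be localised. Approximation in total variation by mixtures of metastable states appears in~\cite{LLM}, and is used in~\cite{Lee} to study the mixing of diffusions.

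\bigskip\noindent
{\bf Notation: } The letters $c,C$ denote positive constants, independent of $n$, whose values may vary. In exponents such as $n^{C\delta}$ or $(n/k)^C$ they depend on $\beta,\gamma$ only. Inequalities are claimed for large $n$. We write $\|\cdot\|$ for the total variation norm, that is, half the $\ell^1$-norm. The law of the disorder is $\mathtt P$, and $a_n=\Theta_{\mathtt P}(b_n)$ means that $a_n/b_n$ and $b_n/a_n$ are tight. The number of particles in a configuration $\eta$ is $|\eta|$, and $e_i$ is the configuration with a single particle at~$i$.

\section{Statement of the main results}

Let $X_1,X_2,\dots$ be independent with a law $\mu$ which has compact support in $(0,1]$ and satisfies
\begin{equation}\label{rvmu}\tag{$\mathtt{RV\mu}$}
\mu([1-x,1])\sim\alpha_1x^\gamma\qquad\text{as }x\downarrow0 .
\end{equation}
Let $(p_k)_{k\ge0}$ be a strictly positive probability distribution, put $u_0=0$ and $u_k=p_{k-1}/p_k$, and assume
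\begin{equation}\label{rvp}\tag{$\mathtt{RVp}$}
p_k\sim\alpha_2k^{-\beta}\quad\text{and}\quad k(u_k-1)\to\beta\qquad\text{as }k\uparrow\infty .
\end{equation}
The lower bound on the fitnesses and the condition on $u_k$ are additional to the assumptions of~\cite{MMU}. They control the jump rates, and allow the standard choice $u_k=1+\beta/k$. Let
\[\Phi(x)=\sum_kp_kx^k,\qquad G(x)=\frac{x\Phi'(x)}{\Phi(x)},\qquad\rho^\star=\int G\,d\mu .\]
Throughout, $\gamma>0$, $\beta>1$ and $\beta+\gamma>2$, so that $\rho^\star<\infty$ by~\cite[Lemma~3.1]{MMU}. We assume $m/n\to\rho$ with
\[M:=\rho-\rho^\star>0 .\]

For each $n$ let $q=(q_{ij})$ be a deterministic, irreducible, doubly stochastic matrix on $\{1,\dots,n\}$. The zero-range process $(\eta(t))_{t\ge0}$ on $\Omega_m=\{\eta\in\N_0^n\colon|\eta|=m\}$ has generator
\[Lf(\eta)=\sum_{i,j}q_{ij}\,v_i(\eta)\big(f(\eta-e_i+e_j)-f(\eta)\big),\qquad v_i(\eta)=\frac{u_{\eta_i}}{X_i},\]
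and semigroup $(P_t)$. Its stationary law is $\pi(\eta)\propto\prod_ip_{\eta_i}X_i^{\eta_i}$, the measure studied in~\cite{GL12,MMU}. Let $I(\eta)$ be the first site of maximal occupancy and $F_n(t)=X_{I(\eta(t))}$.

The geometry enters through two quantities. Let $\Cp(i,j)$ be the probability that the $q$-walk started at $i$ reaches $j$ before returning to $i$. Let $R=R_n$ be the maximal effective resistance, that is, the least constant such that
\begin{equation}\label{res}
(g(i)-g(j))^2\le R\,\cE(g)\quad\text{for all }g,i,j,\qquad\text{where }\cE(g)=\tfrac12\sum_{y,z}q_{yz}(g(y)-g(z))^2 .
\end{equation}
In the weak disorder case we assume that, for some constant $\lambda>0$,
\begin{equation}\label{geo}\tag{$\mathtt{G}$}
R_n=n^{o(1)}\qquad\text{and}\qquad\max_i\frac1n\sum_{j\ne i}\big|R_n\Cp(i,j)-\lambda\big|\to0 .
\end{equation}
For the complete graph, $q_{ij}=1/n$, this holds with $R_n=2$ and $\lambda=1$. By the usual Fourier formulas for Green functions, it holds with bounded $R_n$ for any fixed irreducible finite-range walk on $\mathbb Z^d$, $d\ge3$, with or without drift, projected to a torus. It also holds for simple random walk on two-dimensional tori, with $R_n$ of order $\log n$. The time scale is
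\[\theta=\theta_n:=R_n\,n^{\beta+\gamma}.\]

To describe the limit, define
\[J(z)=\int_0^1v^\beta(1-v)^\beta e^{vz}\,dv,\qquad \mathsf k(x,y)=\frac{\lambda\alpha_2}{M^{\beta+1}J(M(y-x))},\qquad\Lambda(dy)=\alpha_1\gamma y^{\gamma-1}dy .\]
Let $(F(t))_{t\ge0}$ be the Markov process on $[0,\infty)$ which jumps from $x$ into $dy$ at rate $\mathsf k(x,y)\Lambda(dy)$. We shall see that it does not explode. As $J(-z)=e^{-z}J(z)$, it is reversible for the Gamma law with parameters $(\gamma,M)$,
\[\Gamma_{\gamma,M}(dy)=\mathsf g(y)\Lambda(dy),\qquad\mathsf g(y)=\frac{M^\gamma e^{-My}}{\alpha_1\Gamma(\gamma+1)} .\]

\begin{thm}[Motion of the condensate]\label{th:motion}
Suppose $\gamma<1$ and \eqref{geo}. For $\mathtt P$-almost every disorder the following holds. Let $0<t_1<\dots<t_k$ and
\[V_n=\big(n(1-F_n(\theta_nt_l))\big)_{l\le k},\qquad V=\big(F(t_l)\big)_{l\le k}.\]
\begin{enumerate}[(i)]
\item If $\eta(0)$ has law $\pi$, then $V_n\to V$ in distribution, where $F(0)$ has law $\Gamma_{\gamma,M}$.
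\item If $\eta(0)$ has law $\pi(\,\cdot\,|\,I=i_n)$ and $n(1-X_{i_n})\to x<\infty$, then $V_n\to V$ in distribution, where $F(0)=x$.
\item For any sequence of initial configurations there are laws for $F(0)$, depending on $n$, such that the Prokhorov distance between the laws of $V_n$ and $V$ tends to zero.
\end{enumerate}
\end{thm}

The process $F$ also governs the approach to equilibrium of the whole configuration. Let
\[d_n(t)=\max_{\eta\in\Omega_m}\|P_t(\eta,\cdot)-\pi\|,\qquad d(t)=\sup_{x\ge0}\big\|\mathbb P_x(F(t)\in\cdot\,)-\Gamma_{\gamma,M}\big\|,\]
and $t_{\rm mix}(\epsilon)=\inf\{t\colon d_n(t)\le\epsilon\}$.

\begin{thm}[Mixing]\label{th:mixing}
Suppose $\gamma<1$ and \eqref{geo}. The function $d$ is a decreasing homeomorphism from $[0,\infty)$ to $(0,1]$, and $\mathtt P$-almost surely
\[d_n(\theta_nt)\to d(t)\qquad\text{for all }t>0 .\]
In particular $t_{\rm mix}(\epsilon)\sim d^{-1}(\epsilon)\,R_n\,n^{\beta+\gamma}$ for all $\epsilon\in(0,1)$, and there is no cutoff.
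\end{thm}

If $q$ is symmetric the process is reversible, and we write $t_{\rm rel}$ for the inverse of its spectral gap.

\begin{thm}[Kinetic phase diagram]\label{th:relax}
Suppose that $q$ is symmetric and $R_n$ is bounded. If $\gamma<1$ suppose also \eqref{geo}. Then $t_{\rm rel}=\Theta_{\mathtt P}(n^z)$, where
\[z=\begin{cases}\beta+\gamma&\text{if }\gamma<1,\\ (\beta+1)/\gamma&\text{if }1<\gamma\le\beta+1,\\ 1&\text{if }\gamma\ge\beta+1.\end{cases}\]
\end{thm}

\noindent{\bf Remark: } The three exponents reflect three different slow modes. These are the exchange of the condensate between comparable sites, the growth of a nucleus of $n^{1/\gamma}$ particles on the fittest site, and the fluctuation of the condensate size. For fixed $\beta$, the exponent $z$ increases with $\gamma$ below one, and is nonincreasing above one.
\medskip

Section~\ref{sec:gc} collects stationary estimates. Section~\ref{sec:form} treats the formation of the condensate and Section~\ref{sec:reloc} its relocation. Theorems~\ref{th:motion} and~\ref{th:mixing} are proved in Section~\ref{sec:limit}, and Theorem~\ref{th:relax} in Section~\ref{sec:strong}. Section~\ref{sec:open} contains comments and open questions. Two appendices supply the facts we need about the fitnesses and the single-site laws.

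\section{The grand canonical ensemble and the wells}\label{sec:gc}

Put
\[\eps_i=-\log X_i,\qquad x_i=n\eps_i,\qquad K_i=\max\{1,1/\eps_i\},\qquad\nu_i(a)=\frac{p_aX_i^a}{\Phi(X_i)} .\]
The mean of $\nu_i$ is $G(X_i)$. Let $\nu=\bigotimes_i\nu_i$ and $Z=\nu(\Omega_m)$, so that $\pi=\nu/Z$ on $\Omega_m$. We write $\nu^i$ and $\nu^{ij}$ for the products which omit site $i$, or sites $i$ and $j$. We use throughout that $p_a$ is of order $(a+1)^{-\beta}$, and that $c\le v_i(\eta)\le C$ if $\eta_i\ge1$.

For $\zeta\in\Omega_{m-1}$ let $\hp(\zeta)=\nu(\zeta)/Z$ and $f_\zeta(i)=f(\zeta+e_i)$. Let $A=q-\mathrm{Id}$. Since $\pi(\zeta+e_i)v_i(\zeta+e_i)=\hp(\zeta)$, we have
\begin{equation}\label{dir}
\pi(\psi\,Lf)=\sum_\zeta\hp(\zeta)\langle\psi_\zeta,Af_\zeta\rangle,\qquad D(f):=-\pi(fLf)=\sum_\zeta\hp(\zeta)\,\cE(f_\zeta),
\end{equation}
with the Euclidean scalar product. This decomposition is also the basis of~\cite{HS}. As $q$ is doubly stochastic,
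\begin{equation}\label{Afacts}
\sum_yAg(y)=0,\qquad\sum_y(Ag(y))^2\le2\cE(g).
\end{equation}
The capacity is symmetric and unchanged by transposing $q$. If $h_{ij}(y)$ is the probability that the transposed walk started at $y$ hits $i$ before $j$, then
\begin{equation}\label{harm}
\langle h_{ij},Ag\rangle=\Cp(i,j)\,(g(j)-g(i)).
\end{equation}
Taking $g=h_{ij}$ shows that $1/R\le\Cp(i,j)\le1$.
\medskip

\emph{Until the end of Section~\ref{sec:limit} we assume $\gamma<1$ and \eqref{geo}.} By Lemma~\ref{lem:weak} we may fix a disorder with the following properties.
\begin{enumerate}[(D1)]
\item $cn\eps^\gamma\le\#\{i\colon\eps_i\le\eps\}\le Cn\eps^\gamma$ for $1/n\le\eps\le1$.
\item $\Lambda_n:=n^{\gamma-1}\sum_i\delta_{x_i}\to\Lambda$ vaguely on $[0,\infty)$.
\item $\sum_{j\ne i\colon x_j\le y}|R\Cp(i,j)-\lambda|=o(n^{1-\gamma}y^\gamma)$, uniformly in $i$ and $1\le y\le n$.
\item $\frac1n\sum_iG(X_i)\to\rho^\star$, and $\frac1n\sum_i\sum_a(a\wedge k_n)\nu_i(a)\to\rho^\star$ whenever $k_n\to\infty$.
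\end{enumerate}
Let $\Delta=\beta+\gamma-2>0$. From (D1) we get, for $1\le k\le m$,
\begin{equation}\label{tails}
\sum_iX_i^k\le Cnk^{-\gamma},\qquad\sum_i\nu_i([k,\infty))\le Cnk^{-1-\Delta}.
\end{equation}

We choose first $\delta>0$ small in terms of $\beta,\gamma$, and then $\sigma>0$ small in terms of $\delta$. In particular every occurrence of $C\delta$ below is less than $\Delta/8$, and every occurrence of $C\sigma$ is less than $\delta/2$. Define the scales
\[b=\lfloor n^{1-\delta}\rfloor\ \ll\ B=bn^{3\sigma}\ \ll\ w=\lfloor n^{1-3\sigma}\rfloor\ \ll\ n .\]
Let $\rho_y=\sum_a(a\wedge3b)\nu_y(a)$ and $s=\lfloor m-\sum_y\rho_y\rfloor$. Then $s\sim Mn$ by (D4). A quantity is \emph{negligible} if it is $O(\exp(-cn^{2\sigma}))$. It remains negligible after multiplication by $\exp(O(n^\sigma))$.

We call $\xi\in\N_0^n$ \emph{regular} if
\[\sum_y\big((\xi_y\wedge3b)+1\big)^2\le b^2n^{2\sigma}\qquad\text{and}\qquad\Big|\sum_yh(y)\big((\xi_y\wedge3b)-\rho_y\big)\Big|\le B .\]
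The second bound is required for $h\equiv1$ and for all functions $h(y)=\mathbb P_y(\text{hit $S$ before $j$})$, where $j\notin S$, $|S|\le n^{2\sigma}$, and the walk follows $q$ or its transpose. A regular configuration has at most $n^{2\sigma}$ sites with $b$ or more particles.

\begin{lem}\label{lem:reg}
The irregular configurations have negligible $\nu$-measure.
\end{lem}
\begin{proof}
By \eqref{tails} the first sum has mean at most $Cn\sum_{k\le3b}k^{-\Delta}\le b^2$. Bernstein's inequality shows that the first bound fails with probability at most $\exp(-cn^{2\sigma})$. It also shows that the second fails, for a given $h$, with probability at most $\exp(-cn^{3\sigma})$. There are at most $\exp(Cn^{2\sigma}\log n)$ functions $h$.
\end{proof}

When one or two sites are distinguished, the \emph{background} of a configuration is obtained by emptying them. Since $\nu_i(0)\ge p_0$, irregular backgrounds have negligible measure under $\nu^i$ and $\nu^{ij}$. We define the favoured sites and their \emph{wells} by
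\[\cI=\{i\colon x_i\le\log^2n\},\qquad W_i=\{\eta\in\Omega_m\colon\eta_i>b,\ \eta_y\le b\text{ for }y\ne i\},\qquad\pi_i=\pi(\,\cdot\,|\,W_i).\]

\begin{lem}\label{lem:wells}
\begin{enumerate}[(i)]
\item For $i\in\cI$ we have $Z\pi(W_i)=\nu_i(s)(1+O(n^{-\sigma}))$. On regular backgrounds, $\pi_i$ agrees with $\bigotimes_{y\ne i}\nu_y(\,\cdot\,|\,[0,b])$ up to a factor $1+O(n^{-\sigma})$. Both measures give negligible mass to irregular backgrounds.
\item We have $Z\ge cn^{-1-\Delta}$.
\item Let $b/3\le k\le w$ and $r\in\{0,1,2\}$. The event that a given site $i$ and at least $r$ further sites each hold $k$ or more particles has measure at most $C(n/k)^Cn^{\gamma-1-r\Delta}$ under $\pi$ and under $\hp$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $Z\pi(W_i)=\sum_\xi\nu^i(\xi)\nu_i(m-|\xi|)$, summed over backgrounds bounded by $b$ with $m-|\xi|>b$. For regular $\xi$ we have $m-|\xi|=s+O(B)$, so that $\nu_i(m-|\xi|)=\nu_i(s)(1+O(Bn^{-1}\log^2n))$. As $\nu_i(s)\ge\exp(-C\log^2n)$, part~(i) follows from \eqref{tails} and Lemma~\ref{lem:reg}. Summing over the sites with $x_i\le1$ gives~(ii). In (iii) the occupancy of $i$ is determined by the other sites, so the measure is at most $Z^{-1}Ck^{-\beta}(Cnk^{-1-\Delta})^r$.
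\end{proof}

By (ii), irregular configurations and backgrounds are also negligible under $\pi$ and $\hp$. For later use note that $\gamma-1-\Delta=1-\beta$.

\section{The formation of the condensate}\label{sec:form}

Let $\omega=\log\log n$. This section proves the following result.

\begin{prop}\label{prop:form}
For each $\eta\in\Omega_m$ there is a time $t_\eta\le C\theta/\omega$ such that $P_{t_\eta}(\eta,\cdot)$ is within $o(1)$ in total variation of a mixture of the measures $\pi_i$ with $x_i\le\omega^{-2}\log n$. The error is uniform in $\eta$.
\end{prop}

We write probability measures on $\Omega_m$ as $\varphi=f^2\pi$ with $f\ge0$, and put $H(\varphi)=\pi(f^2\log f^2)$. Progress towards condensation is measured by
\[\ell(\eta)=\max_i\ell_i(\eta),\qquad\ell_i(\eta)=\eta_i\wedge K_i .\]
This is large only if a large cluster sits on a fit site. We always have $\ell\ge1$.

We begin with two tools, which are valid for any fitnesses in a fixed compact subset of $(0,1]$. A \emph{path} is a finite sequence in $\Omega_m$ whose steps have the form $\zeta+e_i\to\zeta+e_j$. Such a step \emph{passes through} $\zeta$. The steps of a path carry distinct labels $a\in\N_0$.

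\begin{lem}[Transport]\label{lem:path}
Consider a finite measure on paths. Suppose that the paths starting at $\eta$ have mass at least $\pi(\eta)$ for $\eta\in E$, and that the paths ending at $\eta$ have mass at most $\epsilon\pi(\eta)$ for all $\eta$. Suppose also that the paths whose step $a$ passes through $\zeta$ have mass at most $\kappa_aN_a(\zeta)\hp(\zeta)$. Then
\[\pi(f^2;E)\le2\epsilon\,\pi(f^2)+2R\Big(\sum_a\kappa_a\Big)\sum_\zeta\hp(\zeta)\Big(\sum_aN_a(\zeta)\Big)\cE(f_\zeta).\]
\end{lem}
\begin{proof}
If $\nabla_a$ is the increment of $f$ in step $a$, then $f(\text{start})^2\le2f(\text{end})^2+2(\sum\kappa_a)\sum\nabla_a^2/\kappa_a$. Integrate and use \eqref{res}.
\end{proof}

Let $1\le k\le n/\log n$, let $V$ be a set of sites and $\nu_V=\bigotimes_{i\in V}\nu_i$. Call $\xi\in\N_0^V$ \emph{admissible} if $\xi_i\le k$ whenever $K_i>k$, and
\[|\xi|\ge\sum_{i\in V}G(X_i)+Mn/4 .\]

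\begin{lem}[Removal rule]\label{lem:remove}
There are $c_0\in(0,1)$ and probability vectors $(\mathsf p_i(\xi))_{i\in V}$, defined for admissible $\xi$ and supported on occupied sites, such that for every admissible $\xi$
\[\sum_{i\colon\xi+e_i\text{ admissible}}\nu_V(\xi+e_i)\,\mathsf p_i(\xi+e_i)\le e^{-c_0/k}\,\nu_V(\xi).\]
\end{lem}
\begin{proof}
Let $k_i=\lfloor k\rfloor$ if $K_i>k$, and $k_i=\infty$ otherwise. In both cases $\sum_{l\le k_i}X_i^l\le Ck$. The mean $\bar\rho_i$ of $\nu_i(\,\cdot\,|\,[0,k_i])$ is at most $G(X_i)$ and at most $Ck$. For $a\le k_i$ define the Stein kernel
\[\mathsf h_i(a)=\sum_{l=0}^{k_i-a}(a+l-\bar\rho_i)X_i^l\,\frac{p_{a+l}}{p_a}.\]
It is nonnegative and $\mathsf h_i(0)=0$. With $\mathsf h_i(k_i+1)=0$ it satisfies
\begin{equation}\label{stein}
\nu_i(a+1)\mathsf h_i(a+1)=\nu_i(a)\big(\mathsf h_i(a)-a+\bar\rho_i\big).
\end{equation}
The ratio of $p_{a+1+l}/p_{a+1}$ to $p_{a+l}/p_a$ is $u_{a+1}/u_{a+l+1}=1+O(1/(a+1))$. Hence, for $a<k_i$,
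\[|\mathsf h_i(a+1)-\mathsf h_i(a)|\le Ck+C\sum_{l=0}^{k_i-a}X_i^l\,\frac{p_{a+l}}{p_a}\,\frac{a+l+1+\bar\rho_i}{a+1}\le Ck .\]
The first term $Ck$ accounts for the last summand when $k_i<\infty$. For the final bound we used $(a+l+1)p_{a+l}\le C(a+1)p_a$ and $\sum_lp_{a+l}\le C(a+1)p_a$.

Let $\mathsf h(\xi)=\sum_i\mathsf h_i(\xi_i)$. For admissible $\xi$ with $|\xi|\le m$, which is the only case we use and which we include in the definition of admissibility, we get $\mathsf h(\xi)\le Ckn$. Summing \eqref{stein} gives
\[0\le\sum_i\nu_V(\xi+e_i)\mathsf h_i(\xi_i+1)\le\nu_V(\xi)\big(\mathsf h(\xi)-Mn/4\big).\]
In particular $\mathsf h(\xi)\ge Mn/4$. Put $\mathsf p_i(\xi)=\mathsf h_i(\xi_i)/\mathsf h(\xi)$. As $\mathsf h(\xi+e_i)\ge\mathsf h(\xi)-Ck$, the claim follows from
\[\frac{\mathsf h(\xi)-Mn/4}{\mathsf h(\xi)-Ck}\le1-\frac{Mn/4-Ck}{Ckn}.\qedhere\]
\end{proof}

For $b\le b'\le m$, let $E(b')$ be the event that there are sites $i\in\cI$ and $j\ne i$ with $\eta_i\ge b$, $b\le\eta_j\le b'$ and $(X_j/X_i)^{\eta_j}\le2$.

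\begin{lem}[Merging]\label{lem:merge}
Let $N(\zeta)=\#\{i\colon\zeta_i\ge b\}\sum_j((\zeta_j\wedge b')+1)^2$. Then
\[\varphi(E(b'))\le Cn^2b^{-\beta-\gamma}+CR\,(b'/b)^{\beta-1}\sum_\zeta\hp(\zeta)N(\zeta)\cE(f_\zeta).\]
In particular,
\begin{equation}\label{offwell}
\varphi\Big(\{\ell\ge n/\log^2n\}\setminus\bigcup_{i\in\cI}W_i\Big)\le n^{-3\Delta/4}(1+\theta D(f)).
\end{equation}
\end{lem}
\begin{proof}
For each $\eta$ and each such pair $(i,j)$, give mass $\pi(\eta)$ to the path which moves all particles from $j$ to $i$. Label a step through $\zeta$ by $a=\zeta_j$. We use $\sum_{b\le a_0\le t-b}p_{a_0}p_{t-a_0}\le Cb^{1-\beta}p_t$. For fixed $(i,j)$ this bounds the mass through $\zeta$ by $Cb^{1-\beta}(a+1)^\beta\hp(\zeta)$. Since $(X_j/X_i)^{\eta_j}\le2(X_j/X_i)^b\le4X_j^b$, it also bounds the mass ending at $\eta'$ by $Cb^{1-\beta}X_j^b\pi(\eta')$. Given $\eta'$ there are at most $m/b$ choices of $i$, and we sum over $j$ using \eqref{tails}. Now apply Lemma~\ref{lem:path} with $\kappa_a=Cb^{1-\beta}(a+1)^{\beta-2}$ for $a<b'$.

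On the event in \eqref{offwell} some $i\in\cI$ and some other site both hold more than $b$ particles. The fitter of the two belongs to $\cI$, so $E(m)$ occurs. It remains to use $N\le Cn^3/b$.
\end{proof}

\begin{lem}[Moving to a fit site]\label{lem:tail}
For all $y>0$,
\[\varphi(n/\ell\ge y)\le C\big(1+\theta D(f)+n^{-\sigma}H(\varphi)\big)\,y^{-\beta-\gamma}.\]
\end{lem}
\begin{proof}
We may assume that $y$ exceeds a large constant and that $y\le n$. Put $k=n/y$.

\medskip\noindent{\bf (i) The case $y\ge\log^2n$.}
Split the sites with $\eps_j\le c_0/(2k)$ into $\lceil5\rho/M\rceil$ groups of almost equal size. Each has at least $cnk^{-\gamma}$ sites, and in every configuration one of them holds at most $Mn/4$ particles. It suffices to consider the event that $\ell\le k$ and a given group $S$ has this property.

Start from such an $\eta$ with mass $\pi(\eta)$ and pick $j\in S$ uniformly. Note that $a_0:=\eta_j\le k$. Repeatedly remove a particle from $V=S^c$ by the rule of Lemma~\ref{lem:remove} and put it on $j$, until $j$ holds $\lfloor Mn/4\rfloor$ particles. The configuration on $V$ stays admissible. Label steps by $a=\zeta_j$. Iterating Lemma~\ref{lem:remove}, the mass through $\zeta$ for given $j$ and $a_0$ is at most
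\[|S|^{-1}\hp(\zeta)\,\frac{\nu_j(a_0)}{\nu_j(a)}\,e^{-c_0(a-a_0)/k}\le|S|^{-1}\hp(\zeta)\,\frac{p_{a_0}}{p_a}\,e^{-c_0(a-a_0)/(2k)} .\]
After summing over $a_0\le k$ and $j$, the mass of step $a$ through $\zeta$ is at most
\begin{equation}\label{load}
C|S|^{-1}(a+1)^\beta e^{-ca/k}\,\#\{j\colon\zeta_j=a\}\,\hp(\zeta).
\end{equation}
In the same way the endpoints have density at most $Cn^\beta e^{-cy}\le Cy^{-\beta-\gamma}$. Apply Lemma~\ref{lem:path} with $N_a=(a+1)\#\{j\colon\zeta_j=a\}$, so that $\sum_aN_a\le Cn$. The coefficient of $D(f)$ is at most $CRnk^\beta/|S|\le C\theta y^{-\beta-\gamma}$.

\medskip\noindent{\bf (ii) The case $y<\log^2n$.}
Configurations with $\ell\le n/\log^2n$ are covered by (i), and the others outside the wells by \eqref{offwell}. By the entropy inequality, irregular configurations have $\varphi$-measure at most $C(H(\varphi)+1)n^{-2\sigma}$. There remain the regular $\eta\in W_i$ with $i\in\cI$. These have $\eta_i\ge s/2$, so $\ell\le k$ forces $x_i\ge y$.

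From such an $\eta$ pick $j$ uniformly in $S=\{j\colon x_j\le y/2\}$, and move particles from $i$ to $j$ until the two occupancies are exchanged. Given $i$, $j$ and $a_0=\eta_j\le b$, the mass through $\zeta$ with $\zeta_j=a$ is at most
\[C|S|^{-1}\hp(\zeta)\,p_{a_0}(a+1)^\beta\Big(\frac{\zeta_i+1}n\Big)^\beta e^{-a/(2k)} .\]
As $\sum_i((\zeta_i+1)/n)^\beta\le C$, we obtain \eqref{load} again. The endpoint determines $j$, and so by (D1) its density is at most $|S|^{-1}\sum_{i\colon x_i\ge y}e^{-cx_i}\le Ce^{-cy}$. We conclude as in (i).
\end{proof}

\begin{lem}[Entropy bound]\label{lem:lsi}
We have $H(\varphi)\le C\log n\,\big[Rn^2D(f)+\varphi\big((n/\ell)^{(\beta+\gamma)/2}\big)\big]$.
\end{lem}
\begin{proof}
Choose $r\ge3$ with $1+\frac2{r-1}\le\frac{\beta+\gamma}2$, and let $\chi_j^2=\ell_j^r/\sum_i\ell_i^r$. H\"older's inequality and $\sum_i\ell_i\le m$ give
\begin{equation}\label{holder}
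n\ell\sum_{j\colon\ell_j>0}\frac{\chi_j^2}{\ell_j^2}\le\frac n\ell\Big(\frac m\ell\Big)^{\frac2{r-1}}\le C\Big(\frac n\ell\Big)^{\frac{\beta+\gamma}2}.
\end{equation}
We use site $j$ as a reservoir, with weight $\chi_j^2$. Let $\bar\nu_i=\nu_i(\,\cdot\,|\,[0,m])$, and define $\bar\nu^j$ and $\bar Z\le1$ accordingly. For a configuration $\xi$ on the sites other than $j$, let $\eta=\xi+(m-|\xi|)e_j$ and
\[f_j(\xi)=\chi_j(\eta)f(\eta)\big(\bar\nu_j(\eta_j)/\bar Z\big)^{1/2},\]
with $f_j(\xi)=0$ if $|\xi|\ge m$. Then $f_j^2\bar\nu^j=\chi_j^2\varphi$. We have $-\sum_j\chi_j^2\log\chi_j^2\le\log n$ and $-\log\bar\nu_j(\eta_j)\le C\log n+Cn/\ell_j$. As $\bar\nu^j(f_j^2)\le1$, it follows that
\[H(\varphi)\le\sum_j\Ent_{\bar\nu^j}(f_j^2)+C\log n+C\varphi\Big(\sum_j\chi_j^2\,\frac n{\ell_j}\Big).\]
The last two terms are of the required size, by \eqref{holder} and $n/\ell\ge c$. By Lemma~\ref{lem:onesite} and tensorisation,
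\[\Ent_{\bar\nu^j}(f_j^2)\le C\log n\sum_{i\ne j}\sum_\xi(\xi_i+1)\big((\xi_i\wedge K_i)+1\big)\,\bar\nu^j(\xi)\big(f_j(\xi+e_i)-f_j(\xi)\big)^2 .\]
Only $|\xi|<m$ contributes. With $\zeta=\eta-e_j$ we have
\begin{equation}\label{grad}
\bar\nu^j(\xi)\big(f_j(\xi+e_i)-f_j(\xi)\big)^2=\hp(\zeta)\Big[\chi_j(\zeta+e_i)f(\zeta+e_i)-v_j(\eta)^{-1/2}\chi_j(\eta)f(\eta)\Big]^2 .
\end{equation}
Moving a particle from $j$ to $i$ lowers $\ell_j$ by at most one and raises $\ell_i$ by at most one. Hence $1-C/\ell_j(\eta)\le\chi_j(\zeta+e_i)/\chi_j(\eta)\le1$. Also $v_j(\eta)^{-1/2}=1+O(1/\ell_j(\eta))$. So \eqref{grad} is at most
\[2R\,\hp(\zeta)\chi_j(\zeta+e_i)^2\cE(f_\zeta)+C\varphi(\eta)\chi_j(\eta)^2/\ell_j(\eta)^2 .\]
In the first term we sum over $j$ and then use $\sum_i(\zeta_i+1)^2\le Cn^2$. In the second we use $\sum_i(\eta_i+1)(\ell_i+1)\le Cn\ell$ and then \eqref{holder}.
\end{proof}

\begin{lem}[Local equilibrium]\label{lem:mix}
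If $\theta D(f)\le n^{\Delta/2}$ and $H(\varphi)\le\log^3n$, then
\[\Big\|\varphi-\sum_{i\in\cI}\varphi(W_i)\pi_i\Big\|\le\varphi(\ell<n/\log^2n)+n^{-\sigma/2}.\]
\end{lem}
\begin{proof}
By \eqref{offwell} we only need to compare the measures inside the wells. Replacing $f^2$ by $f^2\wedge\exp(n^\sigma)$ removes mass at most $(H(\varphi)+1)n^{-\sigma}$ and does not increase $D(f)$. We make this replacement.

View $f$ on $W_i$ as a function of the background, and set it to zero on irregular backgrounds. Apply the tensorised Poincar\'e inequality of Lemma~\ref{lem:onesite} to the product measure in Lemma~\ref{lem:wells}(i). All terms involving an irregular background are negligible, because of the truncation. In the other terms we use \eqref{res} and $\sum_y(\xi_y+1)^2\le Cn^2$. Each $\zeta$ arises from at most one well, so
\[\sum_{i\in\cI}\pi(W_i)\Var_{\pi_i}(f)\le CRn^2D(f)+\text{negligible}\le Cn^{-\Delta/2}.\]
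Finally use $\pi_i(|f^2-\pi_i(f^2)|)\le C(\Var_{\pi_i}(f)\,\pi_i(f^2))^{1/2}$ and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:form}]
Let $f_t^2\pi=P_{\theta t}(\eta,\cdot)$, let $H_t$ be its entropy and $D_t=\theta D(f_t)$. We have $H_0\le Cn$, since $\nu\ge e^{-Cn}$ on $\Omega_m$. We also have $H_t'\le-2D_t$. This standard bound follows from $a\log(a'/a)\le2\sqrt a(\sqrt{a'}-\sqrt a)$ and does not need reversibility. Lemmas~\ref{lem:tail} and~\ref{lem:lsi} give
\[H_t\le C\log n\,\big[n^{-\Delta}D_t+(1+D_t+n^{-\sigma}H_t)^{1/2}\big].\]
Hence $D_t\ge c\min\{n^{\Delta/2}H_t,\,H_t^2/\log^2n\}$ as long as $H_t\ge\log^2n$. Therefore $H_t\le\omega\log^2n$ from time $C/\omega$ onwards. Within a further time $1/\omega$ there must be a moment at which $D_t\le\omega^2\log^2n$. At this moment Lemma~\ref{lem:tail} shows that $n/\ell<\omega^{-2}\log n$ with probability $1-o(1)$, because $\beta+\gamma>2$. Now apply Lemma~\ref{lem:mix}, and note that $n/\ell\ge x_i$ on $W_i$ for $i\in\cI$.
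\end{proof}

Taking $f=1$ in Lemmas~\ref{lem:tail} and~\ref{lem:mix} shows that the wells with $x_i\le y$ have total $\pi$-measure at least $1-Cy^{-\beta-\gamma}-o(1)$. With Lemma~\ref{lem:wells}(i) and (D2) we obtain
\begin{equation}\label{weights}
\pi(W_i)\ge cn^{\gamma-1}e^{-Cx_i}\ \text{ for }i\in\cI,\qquad n^{1-\gamma}\pi(W_i)=\mathsf g(x_i)+o(1)\ \text{ for bounded }x_i .
\end{equation}
This recovers the stationary Gamma law of~\cite{MMU}.

\section{The relocation of the condensate}\label{sec:reloc}

Call a function $U$ on $\Omega_m$ \emph{slow} if $|U|\le1$ and $|\theta LU|\le1$. We first show that a site which has collected almost all the excess mass goes on to collect the rest. The initial states in question are so rare that a direct comparison with the stationary process does not suffice.

\begin{lem}[Absorption]\label{lem:abs}
Let $j\in\cI$. Let $\varphi$ be a probability measure supported on $\{\eta_j\ge s-3w\}$ with $\varphi\le e^{C\log^2n}\pi$. Then $\varphi(U)=\pi_j(U)+O(n^{-\sigma/2})$ for all slow $U$.
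\end{lem}
\begin{proof}
Let $T=\theta n^{-\Delta/4}$ and $\bar\varphi=\bar f^2\pi=T^{-1}\int_0^T\varphi P_t\,dt$. Then $|\varphi(U)-\bar\varphi(U)|\le n^{-\Delta/4}$ and $\bar f^2\le e^{C\log^2n}$. Convexity and the entropy production bound give $D(\bar f)\le CT^{-1}\log^2n$. Put $N=s-\eta_j$. By Lemma~\ref{lem:mix} it suffices to prove
\begin{equation}\label{goal}
\mathbb P_\varphi\big(N(t)\ge n^{1-\sigma}\text{ for some }t<T\big)\le Cn^{-2\sigma}.
\end{equation}

\medskip\noindent{\bf (i) A good event.}
Let $t_0=b^2n^{-2\sigma}$. Let $\mathcal A$ be the event that, up to time $T$, the configuration is always regular and $|\eta_y(t)-\eta_y(t')|<b$ for all $y$ and $|t-t'|\le t_0$. We claim that $\mathcal A^c$ has negligible probability. It suffices to check this for the stationary process. Regularity follows from Lemma~\ref{lem:reg}, as the total jump rate is at most $Cn$.

For the second condition let $g=L\eta_y$. By \eqref{dir} and the Cauchy--Schwarz inequality,
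\[|\pi(gf^2)|=\Big|\sum_\zeta\hp(\zeta)\sum_zq_{zy}\big(f_\zeta(z)^2-f_\zeta(y)^2\big)\Big|\le C\big(D(f)\pi(f^2)\big)^{1/2}.\]
Differentiating the squared $L^2(\pi)$-norm of $e^{t(L+\varkappa g)}1$ yields $\mathbb E_\pi\exp(\varkappa\int_0^tg)\le e^{C\varkappa^2t}$. For $|\varkappa|\le1$ the process $\exp(\varkappa\eta_y(t)-\varkappa\int_0^tg-C\varkappa^2t)$ is a supermartingale. Combining the two,
\[\mathbb E_\pi\exp\big(\tfrac\varkappa2(\eta_y(t)-\eta_y(0))\big)\le e^{C\varkappa^2t}.\]
With $\varkappa=\pm cn^{2\sigma}/b$ we see that a change of $b/2$ between two given times at distance at most $t_0+2$ has negligible probability. The number of jumps involving $y$ in a unit interval is dominated by a Poisson variable of bounded mean. A union bound over sites and integer times proves the claim.

\medskip\noindent{\bf (ii) A supermartingale.}
Let $\vartheta$ be the first time at which $N\ge n^{1-\sigma}$, or a condition in $\mathcal A$ is violated, or $T$ is reached. In a regular configuration $\sum_{y\ne j}(\eta_y-3b)_+=N+O(B)$. So before $\vartheta$ we have $N\ge-CB$, and $\eta_y\le2n^{1-\sigma}$ for $y\ne j$.

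On the interval $[kt_0,(k+1)t_0)$ put
\[S_k=\{y\ne j\colon\eta_y(kt_0)\ge2b\},\qquad h_k(y)=\mathbb P_y(\text{the $q$-walk hits $S_k$ before }j),\qquad Y=\sum_yh_k(y)(\eta_y-\rho_y).\]
On this interval and before $\vartheta$, the sites in $S_k$ hold more than $b$ particles, and the sites outside $S_k\cup\{j\}$ hold fewer than $3b$. Regularity gives
\begin{equation}\label{NY}
N-Y=\sum_{y\ne j}(1-h_k(y))\big((\eta_y\wedge3b)-\rho_y\big)+O(b)=O(B).
\end{equation}
The function $Ah_k$ vanishes outside $S_k\cup\{j\}$, is nonpositive on $S_k$, and sums to zero. Hence
\[LY=\sum_{y\in S_k}|Ah_k(y)|\,(v_j-v_y)\le0,\]
because \eqref{rvp} gives $v_y\ge1+cn^{\sigma-1}$ for $y\in S_k$, while $v_j\le1+Cn^{-1}\log^2n$. Thus the stopped process $Y$ is a supermartingale, except for jumps at the times $kt_0$ with $S_k\ne S_{k-1}$. On $\mathcal A$ these jumps are $O(B)$, by \eqref{NY}.

\medskip\noindent{\bf (iii) The number of exceptional jumps.}
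Suppose $\mathcal A$ holds, $kt_0\le\vartheta$ and $S_k\ne S_{k-1}$. Then some site other than $j$ had occupancy in $[b,3b]$ throughout the preceding interval, so the process spent this interval in $E(3b)$. In Lemma~\ref{lem:merge} with $b'=3b$, the weight $N(\zeta)$ is at most $b^2n^{4\sigma}$ for regular $\zeta$, and irregular $\zeta$ contribute a negligible amount. Therefore
\[T\bar\varphi(E(3b))\le CTn^2b^{-\beta-\gamma}+CRb^2n^{4\sigma}\log^2n\le b^2n^{5\sigma}.\]
The expected number of exceptional jumps on $\mathcal A$ is thus at most $n^{7\sigma}$. Optional stopping gives $\mathbb E_\varphi Y(\vartheta)\le3w+CBn^{7\sigma}\le4w$. On $\mathcal A$ we have $Y(\vartheta)\ge-CB$, and $Y(\vartheta)\ge n^{1-\sigma}-CB$ if $\vartheta<T$. This proves \eqref{goal}.
\end{proof}

We now define the effective jump rates. Let $\tau$ be the piecewise linear function which vanishes outside $[w,s-w]$ and equals one on $[2w,s-2w]$. For distinct $i,j\in\cI$ let $\varpi_{ij}(a)=\nu_i(a)\nu_j(s-a)$, with its logarithm interpolated linearly between integers. Put
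\[\kappa_{ij}=\Big(\int\frac{\tau(a)}{\varpi_{ij}(a)}\,da\Big)^{-1},\qquad r(i,j)=\frac{\theta\,\Cp(i,j)\,\kappa_{ij}}{Z\pi(W_i)},\qquad\cG g(i)=\sum_{j\in\cI\setminus\{i\}}r(i,j)(g(j)-g(i)).\]
An elementary estimate gives
\begin{equation}\label{Jbound}
c\le J(z)\,(1+|z|)^{\beta+1}e^{-\max\{z,0\}}\le C .
\end{equation}
Substitute $a=s(1-v)$ in the definition of $\kappa_{ij}$, and use Lemma~\ref{lem:wells}(i) and \eqref{rvp}. By \eqref{Jbound} the cutoff $\tau$ has a vanishing relative effect. With $M_n=s/n\to M$ we obtain, uniformly in $i,j\in\cI$,
\begin{equation}\label{rates}
r(i,j)=(1+o(1))\,n^{\gamma-1}\,\frac{\alpha_2\,R\Cp(i,j)}{M_n^{\beta+1}J(M_n(x_j-x_i))}.
\end{equation}
In particular $\sum_jr(i,j)\le n^{o(1)}$.

\begin{prop}[Averaging]\label{prop:avg}
Let $U$ be slow and $\bar U(j)=\pi_j(U)$. Uniformly over $U$ and over sites with $x_i\le\omega^{-1}\log n$,
\[\pi_i(\theta LU)=\cG\bar U(i)+O(n^{-\sigma/3}).\]
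\end{prop}
\begin{proof}
By \eqref{weights} we have $\pi(W_i)/\theta\ge n^{-1-\beta-o(1)}$. We compute $\pi(\psi LU)$ in two ways for a test function $\psi$, and may discard errors of size $O(n^{-1-\beta-\sigma})$.

\medskip\noindent{\bf (i) A local energy bound.} We claim that, for $b\le k\le w$,
\begin{equation}\label{cacc}
\sum_{\zeta\colon\zeta_i\ge k}\hp(\zeta)\cE(U_\zeta)\le C(n/k)^Cn^{-1-\beta}.
\end{equation}
Let $\chi=\chi(\eta_i)$ increase linearly from zero at $k/2$ to one at $k$, and let $Q=\sum_\zeta\hp(\zeta)\chi(\zeta_i)^2\cE(U_\zeta)$. Then
\[2Q\le\pi\big(\chi^2(LU^2-2ULU)\big)\le\sum_\zeta\hp(\zeta)\big(\chi(\zeta_i+1)^2-\chi(\zeta_i)^2\big)\,A(U_\zeta^2)(i)+\frac{2\pi(\chi^2)}\theta .\]
We have $|A(U_\zeta^2)(i)|\le C\min\{1,\cE(U_\zeta)^{1/2}\}$. Writing the increment of $\chi^2$ as $2\chi\nabla\chi+(\nabla\chi)^2$ and using Young's inequality, we get
\[Q\le Ck^{-2}\hp(k/3\le\zeta_i\le k)+C\theta^{-1}\pi(\eta_i\ge k/2).\]
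A regular $\zeta$ has a site with at least $cn^{1-2\sigma}>w$ particles, which differs from $i$ if $\zeta_i\le k$. So \eqref{cacc} follows from Lemma~\ref{lem:wells}(iii) with $r=1$ and $r=0$.

\medskip\noindent{\bf (ii) The test function.} For $j\in\cI\setminus\{i\}$ let
\[\Psi_j(t)=\kappa_{ij}\int_{-\infty}^t\frac{\tau(a)}{\varpi_{ij}(a)}\,da,\qquad Y_j(\eta)=\sum_yh_{ij}(y)(\eta_y-\rho_y).\]
The function $\log\varpi_{ij}$ has Lipschitz constant $C/w$ on $[w/3,s-w/3]$. Hence $0\le\Psi_j'\le C/w$, and $\Psi_j'$ has Lipschitz constant $C/w^2$. Let $\Psi_0$ increase linearly from zero at $s/3$ to one at $2s/3$. Let $\chi$ now increase linearly from zero at $b$ to one at $2b$. Define
\[\psi(\eta)=\Psi_0(\eta_i)+\sum_{j\in\cI\setminus\{i\}}\chi(\eta_i)\chi(\eta_j)\big[\Psi_j(Y_j(\eta))-\Psi_0(\eta_i)\big].\]
Then $|\psi|\le Cn/b$. Moreover $\psi=0$ if $\eta_i\le b$, and $\psi=1$ on the regular part of $W_i$. By Lemma~\ref{lem:wells}(iii),
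\begin{equation}\label{first}
\pi(\psi LU)=\pi(W_i)\pi_i(LU)+O(n^{-1-\beta-\Delta+C\delta}).
\end{equation}

For the second computation we use \eqref{dir}. The $j$th summand of $\psi_\zeta$ vanishes unless $\zeta_i,\zeta_j\ge b$, which leaves at most $m/b$ summands. Each of them is the sum of a constant, a multiple $O(1/w)$ of $h_{ij}$, a function bounded by $C/w^2$, and a function bounded by $C/b$ and supported on $\{i,j\}$. So \eqref{res}, \eqref{Afacts} and \eqref{harm} give
\begin{equation}\label{crude}
|\langle\psi_\zeta,AU_\zeta\rangle|\le n^{-1+C\delta}\,\cE(U_\zeta)^{1/2}\,\mathbf 1\{\zeta_i\ge b\}.
\end{equation}

\medskip\noindent{\bf (iii) Reduction to two large sites.}
Call a site $y$ large if $\zeta_y\ge b$. Consider the $\zeta$ in which $i$ and at least two further sites are large. By \eqref{crude}, \eqref{cacc}, Lemma~\ref{lem:wells}(iii) and the Cauchy--Schwarz inequality, they contribute at most
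\[n^{-1+C\delta}\,n^{(1-\beta-\Delta)/2}\,n^{-(1+\beta)/2}=n^{-1-\beta-\Delta/2+C\delta}.\]
In the remaining cases we may assume that the background of the large sites is regular. If only $i$ is large, then $\psi_\zeta\equiv1$ and there is no contribution. If the only other large site is $j\notin\cI$, then $\psi_\zeta$ is constant unless $\zeta_j\ge s/4$. The latter event has $\hp$-measure at most $nZ^{-1}e^{-c\log^2n}$ and can be discarded.

We are left with two large sites $i$ and $j\in\cI$, on a regular background $\xi$ whose entries are less than $b$. Write $a=\zeta_i$. Then
\[Y_j(\zeta)=a+O(B),\qquad\zeta_j=s-a+O(B).\]
If $\zeta_i$ or $\zeta_j$ is less than $w/2$, then $\Psi_j$ and $\Psi_0$ are both zero or both one on all $\zeta+e_y$, and $\psi_\zeta$ is constant. Otherwise $\psi_\zeta(y)=\Psi_j(Y_j(\zeta)+h_{ij}(y))$ and $\hp(\zeta)=Z^{-1}\nu^{ij}(\xi)\varpi_{ij}(a)(1+O(B/w))$. Taylor expansion, \eqref{Afacts} and \eqref{harm} yield
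\begin{equation}\label{main}
\hp(\zeta)\langle\psi_\zeta,AU_\zeta\rangle=\frac{\Cp(i,j)\kappa_{ij}}Z\,\nu^{ij}(\xi)\,\tau(a)\big(U_\zeta(j)-U_\zeta(i)\big)+O\Big(\frac{\sqrt R\,B}{w^2}\Big)\hp(\zeta)\cE(U_\zeta)^{1/2}.
\end{equation}
Apply \eqref{cacc} and Lemma~\ref{lem:wells}(iii), now with $k=w/2$. The errors in \eqref{main} sum to at most
\[C\sqrt R\,Bw^{-2}(n/w)^C\,n^{(1-\beta)/2}\,n^{-(1+\beta)/2}\le n^{-1-\beta-\delta+C\sigma}.\]

\medskip\noindent{\bf (iv) Summation by parts.}
Fix $j$ and $\xi$. Let $U(\xi,a)$ be the value of $U$ at the element of $\Omega_m$ with background $\xi$ and $\eta_i=a$. Then $U_\zeta(j)-U_\zeta(i)=U(\xi,a)-U(\xi,a+1)$, and
\[\sum_a\tau(a)\big(U(\xi,a)-U(\xi,a+1)\big)=\frac1w\sum_{w<a\le2w}U(\xi,a)-\frac1w\sum_{s-2w<a\le s-w}U(\xi,a).\]
The backgrounds under consideration have total $\nu^{ij}$-mass $1-O(n^{-\sigma})$. After averaging over them, the two terms on the right are expectations of $U$ under measures of density at most $e^{C\log^2n}$ with respect to $\pi$. The first measure is supported on $\{\eta_j\ge s-3w\}$ and the second on $\{\eta_i\ge s-3w\}$. By Lemma~\ref{lem:abs},
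\[\pi(\psi LU)=\sum_{j\in\cI\setminus\{i\}}\frac{\Cp(i,j)\kappa_{ij}}Z\big(\bar U(j)-\bar U(i)+O(n^{-\sigma/2})\big)+O(n^{-1-\beta-\sigma}).\]
Compare with \eqref{first} and multiply by $\theta/\pi(W_i)$.
\end{proof}

\section{The limit process and the Gamma law}\label{sec:limit}

Let $(\hat I(t))$ be the Markov chain on $\cI$ with generator $\cG$. Write $\hat P_t$ for its semigroup and $\hat x(t)=x_{\hat I(t)}$.

\begin{lem}[Coming down from infinity]\label{lem:lyap}
For all $i\in\cI$ and $t,y>0$,
\[\mathbb E_i\,\hat x(t)\le C(1+1/t),\qquad\mathbb P_i\Big(\sup_{t'\le t}\hat x(t')>y\Big)\le\frac{x_i+Ct}y .\]
The process $F$ does not explode and satisfies the same bounds.
\end{lem}
\begin{proof}
We estimate $\cG x(i)$ using \eqref{Jbound} and \eqref{rates}. By (D1) and (D3) the upward jumps contribute at most $C(1+x_i)^\gamma$. If $x_i\ge2$, the jumps to sites with $x_j\le1$ contribute at most $-cx_i^{\beta+2}$, since $R\Cp\ge1$. Hence $\cG x\le C-cx^2$. By Jensen's inequality $\frac d{dt}\mathbb E\hat x\le C-c(\mathbb E\hat x)^2$, which gives the first bound. The second holds because $\hat x(t')+C(t-t')$ is a nonnegative supermartingale. The generator of $F$ satisfies the same drift inequality, and its jump rates are locally bounded.
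\end{proof}

\begin{prop}\label{prop:red}
For fixed $T$, uniformly over $t\le T$ and $x_i\le\omega^{-2}\log n$,
\[\Big\|\pi_iP_{\theta t}-\sum_j\hat P_t(i,j)\pi_j\Big\|\to0 .\]
\end{prop}
\begin{proof}
Let $|g|\le1$ and $a_t(j)=\pi_j(P_{\theta t}g)$. The function $U=\int_0^tP_{\theta t'}g\,dt'$ satisfies $\theta LU=P_{\theta t}g-g$, so $U/(T+2)$ is slow. On $\cI'=\{j\colon x_j\le\omega^{-1}\log n\}$, Proposition~\ref{prop:avg} gives
\[a_t=a_0+\int_0^t\cG a_{t'}\,dt'+\epsilon_t,\qquad|\epsilon_t|\le Cn^{-\sigma/3}.\]
Put $\epsilon_t=0$ outside $\cI'$. Then $(\partial_t-\cG)(a_t-\epsilon_t)=\cG\epsilon_t=o(1)$ on $\cI'$. By Dynkin's formula,
\[|a_t(i)-\hat P_ta_0(i)|\le o(1)+2\,\mathbb P_i(\hat I\text{ leaves }\cI'\text{ before time }T).\]
This tends to zero by Lemma~\ref{lem:lyap}, uniformly in $g$.
\end{proof}

\begin{lem}\label{lem:conv}
Uniformly over bounded $x_i$, the finite-dimensional laws of $\hat x$ under $\mathbb P_i$ are within Prokhorov distance $o(1)$ of those of $F$ started at $x_i$. Moreover, for each $t$,
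\[\|\pi_iP_{\theta t}-\pi\|=\big\|\mathbb P_{x_i}(F(t)\in\cdot\,)-\Gamma_{\gamma,M}\big\|+o(1).\]
\end{lem}
\begin{proof}
Kill both processes when they leave $[0,y]$. By Lemma~\ref{lem:lyap} this changes their laws on a bounded time interval by $O(1/y)$. By \eqref{Jbound}, \eqref{rates}, (D1) and (D3),
\[\max_{i\colon x_i\le y}\ \sum_{j\in\cI\setminus\{i\}}\big|r(i,j)-n^{\gamma-1}\mathsf k(x_i,x_j)\big|\to0 .\]
By (D2) the total jump rate from $i$ is $\bar{\mathsf k}(x_i)+o(1)$, where $\bar{\mathsf k}(x)=\int\mathsf k(x,x')\Lambda(dx')$. These rates are bounded on $[0,y]$, so the expansions of the killed semigroups in the number of jumps converge uniformly in $n$. Up to $o(1)$, each term for the chain is an integral of a continuous function against a power of $\Lambda_n$. The corresponding term for $F$ is the same integral against a power of $\Lambda$. Hence the killed chain has transition probabilities
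\[e^{-t\bar{\mathsf k}(x_i)}\mathbf 1\{i=j\}+n^{\gamma-1}p^y_t(x_i,x_j),\]
up to an error which is $o(1)$ after summing absolute values over $j$. Here $p_t^y$ is the continuous $\Lambda$-density of the killed process $F$ on the event of at least one jump. The first claim follows from (D2) on letting $y\to\infty$.

By Proposition~\ref{prop:red}, $\|\pi_iP_{\theta t}-\pi\|=1-\sum_j\hat P_t(i,j)\wedge\pi(W_j)+o(1)$. The term $j=i$ tends to zero. By \eqref{weights} and (D2), the sum for the killed chain is $\int_0^y(p_t^y(x_i,\cdot)\wedge\mathsf g)\,d\Lambda+o(1)$. Letting $y\to\infty$ gives the second claim.
\end{proof}

Propositions~\ref{prop:form} and~\ref{prop:red} and Lemma~\ref{lem:lyap} have the following consequence. For fixed $t'>0$ and every $\eta$ there is a probability vector $(a_j)$ on $\cI$ such that, uniformly in $\eta$,
\begin{equation}\label{entrance}
\Big\|P_{\theta t'}(\eta,\cdot)-\sum_ja_j\pi_j\Big\|\to0,\qquad\sum_ja_jx_j\le C(1+1/t').
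\end{equation}
Lemma~\ref{lem:lyap} and the local boundedness of $\bar{\mathsf k}$ also show that, for $t>0$,
\begin{equation}\label{nojump}
\lim_{t'\downarrow0}\ \sup_x\ \mathbb P_x\big(F\text{ jumps during }[t-t',t+t']\big)=0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:motion}]
The wells are disjoint, and on $W_j$ with $j\in\cI$ we have $n(1-X_I)=x_j+o(1)$. Apply Proposition~\ref{prop:red} successively at the times $t_l$, using the Markov property and Lemma~\ref{lem:lyap}. For the initial law $\pi_i$ with $x_i$ bounded, this shows that the laws of $V_n$ and $(\hat x(t_l))_{l\le k}$ are at Prokhorov distance $o(1)$. Lemma~\ref{lem:wells}(iii) and \eqref{weights} give $\|\pi(\,\cdot\,|\,I=i)-\pi_i\|\to0$. So (ii) follows from Lemma~\ref{lem:conv}, and (i) follows by averaging over $i$ with the weights \eqref{weights}.

For (iii) apply \eqref{entrance} with $t'<t_1$. The law of $V_n$ is within $o(1)$ of that of $(F(t_l-t'))_{l\le k}$, where $F(0)$ has law $\sum_ja_j\delta_{x_j}$. Let $t'$ tend to zero slowly and use \eqref{nojump}.
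\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mixing}]
We have $d(t)\ge e^{-t\bar{\mathsf k}(0)}$, because $\Gamma_{\gamma,M}$ has no atom. Together with \eqref{nojump} this shows that $d$ is positive and continuous, with $d(0)=1$. For $t>0$, Lemma~\ref{lem:lyap} places $F(t/2)$ in a fixed compact set with probability at least $1/2$, from any starting point. Requiring exactly one further jump before time $t$ gives $\mathbb P_x(F(t)\in\cdot\,)\ge c_t\Lambda|_{[0,1]}$ for all $x$. By Doeblin's argument $d(t+t')\le(1-c_t\alpha_1)\,d(t')$, so $d$ decreases strictly to zero.

By \eqref{entrance}, Lemma~\ref{lem:conv} and convexity, $\limsup d_n(\theta t)\le d(t-t')$ for $0<t'<t$. Let $t'\downarrow0$. Conversely, by (D2) every $x\ge0$ is the limit of a sequence $x_{i_n}$. Starting from $\pi_{i_n}$ and using Lemma~\ref{lem:conv} gives $\liminf d_n(\theta t)\ge d(t)$.
\end{proof}

\section{The relaxation time}\label{sec:strong}

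\begin{proof}[Proof of Theorem~\ref{th:relax}]
Let first $\gamma<1$. For a reversible chain $2d_n(t)\ge e^{-t/t_{\rm rel}}$, so Theorem~\ref{th:mixing} gives $t_{\rm rel}\le C\theta$. Stationary correlations over a time $\theta t$ are at most $e^{-\theta t/t_{\rm rel}}$. By Theorem~\ref{th:motion}(i), the correlation of $\mathbf 1\{n(1-F_n)\le1\}$ has a positive limit when $t$ is small. Hence $t_{\rm rel}\ge c\theta$.

Now let $\gamma>1$ and $K=n^{1/\gamma}$. Label the sites by decreasing fitness, and divide all fitnesses by the largest one. This leaves $\pi$ unchanged and rescales time by a factor tending to one. Thus $X_1=1$. We work on the event of Lemma~\ref{lem:strong}, whose probability is as close to one as we wish, and let constants depend on this probability.

\medskip\noindent{\bf (i) Nucleation on the fittest site.}
Start from $\eta$ with $a_0=\eta_1\le Mn/4$ and mass $\pi(\eta)$. Apply Lemma~\ref{lem:remove} with $V=\{2,\dots,n\}$ and $k=CK\ge\max_{i\ge2}K_i$, and move particles to site~1 until it holds $\lfloor Mn/2\rfloor$. For given $a_0$, the mass through $\zeta$ with $\zeta_1=a$ is at most $\hp(\zeta)(p_{a_0}/p_a)e^{-2c(a-a_0)/K}$. The endpoints have density at most $Cn^\beta e^{-cn/K}=o(1)$. Along a path,
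\[\Big(\sum_a\nabla_a\Big)^2\le CK\sum_ae^{c(a-a_0)/K}\nabla_a^2 .\]
Splitting the sum at $a/2$ gives
\[\sum_{a_0\le a}\frac{p_{a_0}}{p_a}e^{-c(a-a_0)/K}\le CK+C(a+1)^\beta e^{-ca/(2K)}\le CK^\beta .\]
As in Lemma~\ref{lem:path} we conclude that, for all $f$,
\begin{equation}\label{nucl}
\pi(f^2;\eta_1\le Mn/4)\le CK^{\beta+1}D(f)+o(1)\pi(f^2).
\end{equation}

\medskip\noindent{\bf (ii) The upper bound.}
Let $\chi(\eta_1)$ increase linearly from zero at $Mn/8$ to one at $Mn/4$. Define $f_1$ as in the proof of Lemma~\ref{lem:lsi}, with $\chi$ in place of $\chi_1$. For each $i\ge2$, the sum of \eqref{grad} over $\xi$ is at most $CD(f)+Cn^{-2}\pi(f^2)$. Lemmas~\ref{lem:onesite} and~\ref{lem:strong} give
\[\Var_{\bar\nu^1}(f_1)\le C\sum_{i\ge2}K_i^2\,\big(D(f)+n^{-2}\pi(f^2)\big)\le C(n+K^{\beta+1})D(f)+o(1)\pi(f^2).\]
If $f$ satisfies the single linear constraint $\bar\nu^1(f_1)=0$, the left side equals $\pi(\chi^2f^2)$. Adding \eqref{nucl} then yields $\pi(f^2)\le C(n+K^{\beta+1})D(f)$. By the min-max principle, $t_{\rm rel}\le C(n+K^{\beta+1})$.

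\medskip\noindent{\bf (iii) The lower bounds.}
By \eqref{nucl} with $f=1$ we have $\pi(\eta_1>Mn/4)\to1$. Markov's inequality gives $\nu(\sum_{i\ge2}\eta_i\le m)\ge c$, so $Z\ge cn^{-\beta}$. Each $\nu_i$ gives mass at least $c$ to both $0$ and $1$. By the Kolmogorov--Rogozin inequality, all atoms of $\sum_{i\ge2}\eta_i$ under $\nu$ are therefore $O(n^{-1/2})$. Hence $\pi(\eta_1=a)\le Cn^{-1/2}$ for $a>Mn/4$, and $\Var_\pi(\eta_1)\ge cn$. Since $D(\eta_1)\le C$, we get $t_{\rm rel}\ge cn$.

Let $Z'(l)$ be the sum of $\prod_{i\ge2}p_{\eta_i}X_i^{\eta_i}$ over configurations of $l$ particles on $\{2,\dots,n\}$, and let $a\le2K+1$. Apply step (i) with $f=1$ to $m-a$ particles on these sites, with fitnesses $X_i/X_2$. It shows that configurations with $\eta_2>Mn/4$ carry at least half of $Z'(m-a)$. Adding $a$ particles to site 2 is injective, and multiplies their weights by at least $c$, since $X_2^a\ge c$. Thus $Z'(m-a)\le CZ'(m)$, that is,
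\[\pi(\eta_1=a)\le Cp_a\,\pi(\eta_1=0).\]
Let $f(\eta_1)$ decrease linearly from one at $K$ to zero at $2K$. Then $D(f)\le CK^{-1-\beta}\pi(\eta_1=0)$, while $\Var_\pi(f)\ge\pi(\eta_1=0)\,\pi(\eta_1\ge2K)$. Hence $t_{\rm rel}\ge cK^{\beta+1}$.
\end{proof}

\section{Further comments and open questions}\label{sec:open}

\subsubsection*{The homogeneous process.}
Propositions~\ref{prop:form} and~\ref{prop:red} use the disorder only through (D1)--(D4). For $X_i\equiv1$ and $\beta>2$ these properties hold with $\gamma=0$ and $\Lambda=\delta_0$, and \eqref{weights} holds with $\mathsf g=1$. By \eqref{rates}, the effective chain then jumps to an asymptotically uniform site. For the classical condensing zero-range process we obtain, under \eqref{geo},
\[d_n(tR_nn^\beta)\to\exp\Big(-\frac{\lambda\alpha_2\,t}{M^{\beta+1}J(0)}\Big).\]

\subsubsection*{One dimension, and the borderline case.}
Our results do not cover nearest-neighbour dynamics on the ring, where $R_n$ is of order $n$. Nor do they cover $\gamma=1$. In the latter case we expect a chain with rates as in \eqref{rates}, moving on the points of a Poisson process.

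\subsubsection*{Mixing under strong disorder.}
For $\gamma>1$ we have determined the relaxation time but not the mixing time. Heuristically, once a nucleus has formed on the fittest site, it takes a time of order $n^{1+1/\gamma}$ to drain a condensate from the second fittest. We conjecture that, for bounded $R_n$, the mixing time has order $n^{(1+\max\{\beta,\gamma\})/\gamma}$ when $\gamma\ne\beta$, with cutoff if $\gamma>\beta$.

\appendix
\section{The fitnesses near their essential supremum}

\begin{lem}\label{lem:weak}
If $\gamma<1$ and \eqref{geo} holds, then (D1)--(D4) hold almost surely.
\end{lem}
\begin{proof}
The number of sites with $x_i\le y$ is binomial. Its mean is of order $n^{1-\gamma}y^\gamma$ for $1\le y\le n$, and is asymptotic to $\alpha_1n^{1-\gamma}y^\gamma$ for fixed $y>0$. The sum in (D3) has independent terms bounded by $R+\lambda=n^{o(1)}$, and its mean is $o(n^{1-\gamma}y^\gamma)$ by \eqref{geo}. In both cases Bernstein's inequality bounds the probability of a deviation $\epsilon n^{1-\gamma}y^\gamma$ by $\exp(-n^{1-\gamma-o(1)})$. Take a union bound over $i$ and dyadic $y$, and use monotonicity in $y$ and the Borel--Cantelli lemma. This gives (D1) and (D3), and the same argument for rational $y$ gives (D2). Property (D4) follows from the strong law of large numbers, applied to $G(X_i)$ and to each fixed truncation level.
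\end{proof}

\begin{lem}\label{lem:strong}
Let $\gamma>1$ and $K=n^{1/\gamma}$, and label the first $n$ fitnesses in decreasing order. For every $\epsilon>0$ there are $c,C$ such that, for large $n$ and with probability at least $1-\epsilon$, we have for $j=1,2$
\[\frac cK\le\log\frac{X_j}{X_{j+1}}\le\frac CK,\qquad\sum_{i>j}G\Big(\frac{X_i}{X_j}\Big)\le\Big(\rho^\star+\frac M8\Big)n,\qquad\sum_{i\ge2}\Big(\log\frac{X_1}{X_i}\Big)^{-2}\le C(n+K^2\log n).\]
\end{lem}
\begin{proof}
The vector $(-K\log X_j)_{j\le3}$ converges in law to the first three points of a Poisson process with intensity $\Lambda$. This gives the first bound. It also gives $X_i/X_j\le X_i^c$ for all $i>j$. For any fixed $t>0$, with high probability $X_i/X_j\le(1+t)X_i$ as well. If $X$ has law $\mu$, then $X^c$ satisfies \eqref{rvmu} with the same index, so $G(X^c)$ is integrable. As $G$ is increasing, dominated convergence shows that $\mathtt E\,G(X^c\wedge(1+t)X)\to\rho^\star$ when $t\downarrow0$. The second bound follows from the law of large numbers. The last sum is at most $C\sum_i(K\wedge|\log X_i|^{-1})^2$, whose mean is at most $Cn(1+\int_1^Kt^{1-\gamma}dt)\le C(n+K^2\log n)$. Apply Markov's inequality.
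\end{proof}

\section{Single-site inequalities}

\begin{lem}\label{lem:onesite}
Let $N\ge1$, $\bar\nu=\nu_i(\,\cdot\,|\,[0,N])$ and $l(a)=(a\wedge K_i)+1$. Write $\nabla f(a)=f(a+1)-f(a)$. Uniformly in $N$ and in $X_i$ from a compact subset of $(0,1]$,
\[\Var_{\bar\nu}(f)\le C\sum_{a<N}\bar\nu(a)\,l(a)^2\,\nabla f(a)^2,\qquad
\Ent_{\bar\nu}(f^2)\le C\log(N+1)\sum_{a<N}\bar\nu(a)\,(a+1)\,l(a)\,\nabla f(a)^2 .\]
\end{lem}
\begin{proof}
Let $g=f-f(0)$ and $\eps=\eps_i$. The discrete Hardy inequality~\cite{Miclo} states that, for positive weights $\mathsf a,\mathsf b$,
\[\sum_a\mathsf a(a)g(a)^2\le4\max_{k\ge1}\Big(\sum_{a\ge k}\mathsf a(a)\sum_{a<k}\frac1{\mathsf b(a)}\Big)\sum_a\mathsf b(a)\nabla f(a)^2 .\]
Now $\bar\nu(a)$ is of order $(a+1)^{-\beta}e^{-\eps a}$, and $1/l(a)$ is of order $\eps+1/(a+1)$. Since $\beta>1$, direct summation gives
\begin{align*}
\sum_{a\ge k}\bar\nu(a)&\le C\bar\nu(k)l(k),&\sum_{a<k}\frac1{\bar\nu(a)l(a)^2}&\le\frac C{\bar\nu(k)l(k)},\\
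\sum_{a\ge k}\bar\nu(a)(1+\eps a)&\le C\bar\nu(k)k,&\sum_{a<k}\frac1{\bar\nu(a)(a+1)l(a)}&\le\frac C{\bar\nu(k)k}.
\end{align*}
The first line proves the variance bound. Rothaus' lemma~\cite[Lemma~5.1.4]{BGL} states that $\Ent(f^2)\le\Ent(g^2)+2\bar\nu(g^2)$. As $\bar\nu(a)g(a)^2\le\bar\nu(g^2)$, we have
\[\Ent(g^2)\le\sum_a\bar\nu(a)g(a)^2\log\frac1{\bar\nu(a)}\le C\log(N+1)\sum_a\bar\nu(a)(1+\eps a)g(a)^2 .\]
The second line now proves the entropy bound.
\end{proof}

\end{document}
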